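\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{{\rm Tr}\,}

\title{Superconformal Vortex Strings of Arbitrary Winding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the elliptic genus of any number of vortex strings in the $(A_{n-1},A_{nN-1})$ Argyres-Douglas theories, starting from the full four-dimensional superconformal index. The answer is the elliptic genus of M-strings at a special value of the mass, and $k$ strings have central charge $6kN/(N+1)$. For $n=2$ we compare with the worldsheet. One string reproduces the entire elliptic genus of the minimal model found by Tong, and $k$ strings in a harmonic trap reproduce that of a Grassmannian Kazama-Suzuki model. We also treat semi-local strings with one extra flavor, and obtain identities that point to a mirror symmetry of trapped strings.
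\end{abstract}

\section{Introduction}

A vortex string can carry exact information about the gauge theory that supports it. The standard example is ${\cal N}=2$ $U(N)$ gauge theory with $N$ flavors, Higgsed by a Fayet-Iliopoulos (FI) parameter. One string is described by the ${\bf CP}^{N-1}$ sigma-model \cite{ht,auzzi}, whose BPS spectrum matches that of the bulk \cite{match}.

Tong \cite{tong} followed this relationship to a point where the bulk becomes the $(A_1,A_{2N-1})$ Argyres-Douglas theory. Confirming an expectation of \cite{svz}, he found that the string also becomes superconformal. It flows to the $A_{N-1}$ minimal model, and $N-1$ relevant couplings have the same dimensions in two and four dimensions. Ritz related these dimensions to dyon multiplicities \cite{ritz}. It was later understood that vortex strings appear as poles of the superconformal index \cite{grr}, with residues that contain the worldsheet elliptic genus \cite{gg}. For Argyres-Douglas theories, such residues have been studied in the Schur limit \cite{cgs,nsz}. That limit fixes the fugacity for the worldsheet R-symmetry, so it does not determine the elliptic genus.

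Our aim is to pass from finitely many dimensions on one string to the whole elliptic genus of any number of strings. For $k$ strings in the theory of \cite{tong} we find
\begin{equation}
Z_k=\sum_{|\lambda|=k}\ \prod_{(i,j)\in\lambda}
\frac{\theta(y\,q^{j-1}s^{-i})\ \theta(y\,q^{-j}s^{i-1})}
{\theta(q^{\lambda_i-j}s^{\lambda^T_j-i+1})\ \theta(q^{j-\lambda_i-1}s^{i-\lambda^T_j})}\ ,
\qquad y=s^{N+1}. \label{two}
\end{equation}
The sum is over Young diagrams, $y$ is the fugacity for the left-moving R-symmetry, and $q$ rotates the plane transverse to the strings. We derive the corresponding formula \eqref{main} for every $(A_{n-1},A_{nN-1})$ theory and every vortex charge. It is a specialization of the elliptic genus of M-strings \cite{mstrings}, and gives the central charge $c=6kN/(N+1)$.

The calculation has two physical inputs, which we take from the literature. One is that the ${\cal N}=1$ Lagrangians of \cite{ms,ams,ass,bg} compute the Argyres-Douglas index. The other is the interpretation of its residues \cite{grr,gg}. The evaluation of the residues, and the identities they obey, are proved below. The possibility of using these Lagrangians for surface defects was mentioned in \cite{ass}. The rearrangement of a vortex sum into a truncated instanton sum is also a known idea \cite{triality}. Its elliptic version for a single gauge node, with prescribed contours, is in \cite{nieri,iky}, and it underlies the $n=2$ case of section 2.2. To our knowledge, the determination of the Argyres-Douglas string genus and its consequences for the worldsheet are new.

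Section 2 treats the bulk. We locate the vortex poles of the index, sum their residues and extract the central charge. Section 3 treats the worldsheet for $n=2$. We recover the minimal model, find Kazama-Suzuki models on trapped strings, and show that worldsheet data determine all of \eqref{two} when $k=2$ or $N=2$. We end with semi-local strings, where the index corrects a suggestion of \cite{tong}, and with mirror symmetry.

\section{The Bulk Theory}

Fix $n\geq2$ and $N\geq1$. The $(A_{n-1},A_{nN-1})$ theory has a $U(1)^{n-1}$ flavor symmetry. Weakly gauging it and adding FI parameters produces strings with charges $\vec k=(k_1,\ldots,k_{n-1})$. We write $k=\sum_a k_a$.

The superconformal index depends on the usual fugacities $p,q,t$. We trade $t$ for
\begin{equation}
y=pq/t=s^{N+1},
\end{equation}
so that a Coulomb branch operator of dimension $j/(N+1)$ has weight $s^j$. We use
\[
\Gamma(w)=\prod_{a,b\geq0}\frac{1-p^{a+1}q^{b+1}/w}{1-p^aq^bw}\ ,\qquad
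\theta(w)=\prod_{a\geq0}(1-p^aw)(1-p^{a+1}/w),
\]
together with $\kappa=(p;p)_\infty(q;q)_\infty$ and $\theta(w)_r=\theta(w)\theta(qw)\cdots\theta(q^{r-1}w)$. These obey
\begin{equation}
\Gamma(q^rw)=\theta(w)_r\,\Gamma(w),\qquad \Gamma(w)\Gamma(pq/w)=1,\qquad
\lim_{w\to1}(1-w)\Gamma(w)=1/\kappa. \label{gam}
\end{equation}

The Lagrangian of \cite{ass,bg}, which for $n=2$ is that of \cite{ms}, is a linear quiver with gauge groups $SU(aN)$, $a=1,\ldots,n-1$. Each node has an adjoint $\phi_a$ of weight $s$, and neighboring nodes share a pair of bifundamentals of weight $(pq/s)^{1/2}$. The last node has one flavor of weight $(pq/s^{nN})^{1/2}$. There are singlets of weight $s^j$ for $N+2\leq j\leq nN$. The operators $\Tr\phi_a^j$ with $2\leq j\leq\min(N+1,aN)$ decouple and must be removed. We absorb the flavor fugacities into the gauge holonomies $Y^a_i$, and the index becomes
\begin{align}
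{\cal I}&=C\oint\ \prod_{a=1}^{n-1}\Bigg[d\mu_a\,\frac{(\kappa\Gamma(s))^{aN-1}}{(aN)!}
\prod_{i\neq j}\frac{\Gamma(sY^a_i/Y^a_j)}{\Gamma(Y^a_i/Y^a_j)}
\prod_{i,j}\frac{\Gamma(Y^{a+1}_j/Y^a_i)}{\Gamma(sY^{a+1}_j/Y^a_i)}\Bigg],\label{index}\\
C&=\prod_{j=N+2}^{nN}\Gamma(s^j)\ \prod_{a=1}^{n-1}\ \prod_{j=2}^{\min(N+1,aN)}\Gamma(s^j)^{-1}.\nonumber
\end{align}
Here $Y^n_j=s^j$ for $j=0,\ldots,nN-1$, so the last product telescopes to a single flavor when $a=n-1$. The measure $d\mu_a$ is the normalized Haar measure on the torus $|Y_i^a|=R_a$, subject to
\begin{equation}
\prod_iY^a_i=\frac{s^{aN(aN-1)/2}}{u_a}\ ,\qquad u_a=b_a\,t^{a(n-a)N/2}.
\end{equation}
The $b_a$ are flavor fugacities, and $u_a$ is the weight of the $a^{\rm th}$ baryon. The contours are correct when $1<R_{n-1}<\cdots<R_1$ and $p$ is small at fixed $|q|,|s|<1$. Elsewhere ${\cal I}$ is defined by meromorphic continuation \cite{rains}.

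A pole at $u_aq^{k_a}=1$ describes a baryon expectation value that winds $k_a$ times. The prescription of \cite{grr} is to multiply its residue by the index $\kappa\Gamma(y)$ of a $U(1)$ vector multiplet. We therefore define
\begin{equation}
Z_{\vec k}=(\kappa\Gamma(y))^{n-1}\lim_{u_1\to q^{-k_1}}(1-u_1q^{k_1})\ \cdots
\lim_{u_{n-1}\to q^{-k_{n-1}}}(1-u_{n-1}q^{k_{n-1}})\ {\cal I}. \label{def}
\end{equation}
We will find $Z_{\vec 0}=1$, as expected for a gapped bulk. Then $Z_{\vec k}$ is the elliptic genus of the strings alone, on a torus with nome $p$.

\subsection{The Vortex Poles}

By meromorphy, it suffices to evaluate \eqref{def} for small $p$ and for $q,s$ such that $q^as^b\neq1$ unless $a=b=0$. We treat one gauge node at a time. Consider
\begin{equation}
J(B)=\frac{(\kappa\Gamma(s))^{m-1}}{m!}\oint_{\prod Y_i=B}\!d\mu\
\prod_{i\neq j}\frac{\Gamma(sY_i/Y_j)}{\Gamma(Y_i/Y_j)}\
\prod_{i=1}^m\prod_{j=0}^{M-1}\frac{\Gamma(x_j/Y_i)}{\Gamma(sx_j/Y_i)}\ G(Y),\label{J}
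\end{equation}
with $|Y_i|=R>1$ and $x_j=s^jq^{e_j}$ for integers $0\leq e_0\leq e_1\leq\cdots$. Choose a small generic radius $\rho$, and assume that $G$ is symmetric and holomorphic for $\rho\leq|Y_i|\leq R$. All arguments of $\Gamma$ then lie in a fixed compact subset of ${\bf C}^*$. We take $p$ so small that, on this set, $\Gamma(w)$ has no zeros and has only the simple poles $w=1,q^{-1},q^{-2},\ldots$.

Expand $\kappa\Gamma(s)J(B)=\sum_{\xi\in{\bf Z}}c_\xi B^{-\xi}$. The coefficient $c_\xi$ is the unconstrained $m$-fold integral with $\prod_iY_i^\xi$ inserted. We evaluate it by shrinking all $m$ circles together, from radius $R$ to radius $\rho$. The poles of $\Gamma(sY_i/Y_j)$ between moving variables are then never crossed. At the start, the only poles ahead of a variable lie in the $M$ disjoint towers
\[
Y=s^jq^{d},\qquad d\geq e_j,
\]
and they are at most simple. When the circles cross such a pole, each variable either passes it or is frozen there as a residue. Two variables cannot freeze at the same point, because $1/\Gamma(Y_i/Y_j)$ vanishes.

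Suppose a variable has frozen at $P_j=s^jq^{d_j}$. For each remaining variable $Y$, the factors involving $x_j$ and $P_j$ combine into
\begin{equation}
\frac{\Gamma(x_j/Y)}{\Gamma(sx_j/Y)}\,\frac{\Gamma(sP_j/Y)}{\Gamma(P_j/Y)}\,\frac{\Gamma(sY/P_j)}{\Gamma(Y/P_j)}
=\frac{\theta(sx_j/Y)_{d_j-e_j}}{\theta(x_j/Y)_{d_j-e_j}}\,\frac{\Gamma(sY/P_j)}{\Gamma(Y/P_j)}\ .\label{freeze}
\end{equation}
This has no poles in $\rho\leq|Y|\leq|P_j|$. So freezing a variable removes the rest of its tower and creates no new poles.

A term with all variables frozen is therefore labeled by an $m$-element subset $A\subset\{0,\ldots,M-1\}$ and integers $d_i\geq e_i$ for $i\in A$. It occurs in $m!$ ways. By \eqref{gam} and \eqref{freeze}, it contributes $\Omega_{A,d}\,G(P)\prod_iP_i^\xi$ to $c_\xi$, where
\begin{equation}
\Omega_{A,d}=\prod_{i\in A,\ j\notin A}\frac{\Gamma(x_j/P_i)}{\Gamma(sx_j/P_i)}\
\prod_{i,j\in A}\frac{\theta(sx_j/P_i)_{d_j-e_j}}{\theta(x_j/P_i)_{d_j-e_j}}\ .\label{omega}
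\end{equation}
Every other term has a variable on the circle of radius $\rho$. Since $|P_i|\leq1$, such terms are $O(\rho^\xi)$ as $\xi\to+\infty$. Summing over $\xi$ gives
\begin{equation}
\kappa\Gamma(s)J(B)=\sum_{A,\,d\,:\ |P_i|>\rho}\frac{\Omega_{A,d}\,G(P)}{1-B^{-1}\prod_iP_i}
\ +\ \big(\mbox{holomorphic in }\rho<|B|\leq R^m\big).\label{poles}
\end{equation}

Most of these terms vanish. Every factor in \eqref{omega} is finite, so it is enough to find one zero. Suppose $r\geq 0$ and $r+1\in A$, and consider the factor with $(i,j)=(r+1,r)$. It has $sx_j/P_i=q^{e_r-d_{r+1}}$, a non-positive power of $q$. If $r\notin A$, the factor $1/\Gamma(sx_j/P_i)$ is zero. If $r\in A$, the factor $\theta(sx_j/P_i)_{d_r-e_r}$ is zero unless $d_r\leq d_{r+1}$. The surviving terms therefore have
\begin{equation}
A=\{0,\ldots,m-1\},\qquad d_0\leq d_1\leq\cdots\leq d_{m-1},\qquad d_r\geq e_r.\label{survive}
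\end{equation}

The points $P_r$ now have exactly the form that we assumed for the $x_j$, so the argument can be iterated. Apply it first to node $n-1$, with $e_j=0$ and with $G$ the integral over the lower nodes. This $G$ is holomorphic in the required region because $R_{n-2}>R_{n-1}$. Then apply it to node $n-2$, and continue. For given $\vec k$ there are finitely many terms, so one sufficiently small $p$ serves for all of them. The outcome is
\begin{equation}
Z_{\vec k}=C\left(\frac{\Gamma(y)}{\Gamma(s)}\right)^{n-1}\sum_{\{d^a\}}\ \prod_{a=1}^{n-1}\Omega^a ,
\qquad \sum_rd^a_r=k_a, \label{raw}
\end{equation}
where $\Omega^a$ is \eqref{omega} with $m=aN$, $M=(a+1)N$, $d=d^a$ and $e=d^{a+1}$, and $d^n=0$.

When $\vec k=0$, the product in $\Omega^a$ telescopes to $\prod_{j=1}^N\Gamma(s^j)/\Gamma(s^{aN+j})$. Multiplying over $a$ cancels the prefactor in \eqref{raw} exactly, so $Z_{\vec0}=1$.

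\subsection{The Sum over Young Diagrams}

Define Young diagrams by $\lambda^a_i=d^a_{aN-i}$, and set $\lambda^0=\lambda^n=\emptyset$. The conditions \eqref{survive} become
\begin{equation}
\lambda^{a}_{i+N}\leq\lambda^{a-1}_i\qquad\mbox{for all }i\geq1\mbox{ and }a=1,\ldots,n-1.\label{lace}
\end{equation}
These inequalities already imply that $\lambda^a$ has at most $aN$ rows.

For a Laurent polynomial $\chi=\sum_wn_ww$ in $q$ and $s$, write $\Theta[\chi]=\prod_w\theta(w)^{n_w}$, and let $*$ invert $q$ and $s$. Put ${\cal Y}_a=\sum_rs^rq^{d^a_r}$. By \eqref{gam} and \eqref{omega}, the ratio of a term in \eqref{raw} to the $\vec k=0$ term is $\Theta[\chi]$, where
\[
(q-1)\chi=F-F|_{d=0}\ ,\qquad F=(1-s)\sum_{a=1}^{n-1}({\cal Y}_{a+1}-{\cal Y}_a)\,{\cal Y}_a^*.
\]
To simplify $F$, introduce
\[
D=(1-q)(1-s^{-1}),\qquad K_\lambda=\sum_{(i,j)\in\lambda}q^{j-1}s^{1-i},\qquad S_\lambda=1-DK_\lambda ,
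\]
and abbreviate $K_{\lambda^a},S_{\lambda^a}$ to $K_a,S_a$. Summing along rows gives $(1-s){\cal Y}_a=1-s^{aN}S_a$. The terms of $F$ linear in $S$ then telescope, leaving
\[
(1-s^{-1})F=s^N\sum_{a=0}^{n-1}S_{a+1}S_a^*-\sum_{a=1}^{n-1}S_aS_a^*-s^{nN}.
\]
If we define $E$ by $S_\lambda S_\mu^*=1-D\,E(\lambda,\mu)$, this says
\begin{equation}
\chi=s^N\sum_{a=0}^{n-1}E(\lambda^{a+1},\lambda^a)-\sum_{a=1}^{n-1}E(\lambda^a,\lambda^a).\label{chi}
\end{equation}
We now use the standard identity of instanton counting \cite{ny},
\begin{equation}
E(\lambda,\mu)=\sum_{(i,j)\in\lambda}q^{\lambda_i-j}s^{\mu_j^T-i+1}+\sum_{(i,j)\in\mu}q^{j-\mu_i-1}s^{i-\lambda^T_j}.
\end{equation}
For a box $(i,j)$, let $\alpha_a=\lambda^a_i-j$ and $\ell_a=(\lambda^a)^T_j-i$ be its arm and leg relative to $\lambda^a$. We arrive at our main result,
\begin{equation}
\boxed{\ Z_{\vec k}=\sum_{|\lambda^a|=k_a}\ \prod_{a=1}^{n-1}\ \prod_{(i,j)\in\lambda^a}
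\frac{\theta(y\,q^{\alpha_a}s^{\ell_{a-1}})\ \theta(y\,q^{-\alpha_a-1}s^{-\ell_{a+1}-1})}
{\theta(q^{\alpha_a}s^{\ell_a+1})\ \theta(q^{-\alpha_a-1}s^{-\ell_a})}\ }\label{main}
\end{equation}
The sum here is unrestricted, because the summand enforces \eqref{lace} by itself. To see this, let $i$ be the smallest index for which \eqref{lace} fails at node $a$. The last box in row $i+N$ of $\lambda^a$ has $\alpha_a=0$ and $\ell_{a-1}=-N-1$. It contributes $\theta(ys^{-N-1})=\theta(1)=0$. For $n=2$, reversing the order of the numerator factors along each row turns \eqref{main} into \eqref{two}.

Up to normalization, \eqref{main} is the elliptic genus of M2-branes suspended between $n$ M5-branes \cite{mstrings}, with rotation fugacities $q$ and $s^{-1}$ and mass fugacity $y/\sqrt{qs}$. The integer $N$ enters only through the constraint $y=s^{N+1}$.

The brane picture suggests why this should happen. The Argyres-Douglas theory lives on $n$ M5-branes wrapping curves $v=c_ax^N$ that touch at $x=0$. The FI parameters separate the branes, and the vortices are M2-branes stretched between them. The R-symmetry rotates the $x$-plane, which supplies the second rotation of the M-string background.

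\subsection{The Central Charge}

Write $(p,q,s,y)=(e^{2\pi i\tau},e^{2\pi i\epsilon},e^{2\pi i\zeta},e^{2\pi iz})$, with $z=(N+1)\zeta$. Up to a $v$-independent factor, $\theta(e^{2\pi iv})=e^{i\pi v}\theta_1(v|\tau)$. Let $\hat Z_{\vec k}$ denote \eqref{main} with every $\theta$ replaced by $\theta_1$.

The modular behavior of a term is fixed by the signed sums $\sum\pm v$ and $Q=\sum\pm v^2$ over its theta functions. These are the first two Taylor coefficients of $\chi$. Since $E(\lambda,\mu)=K_\lambda+(s/q)K^*_\mu-D^*K_\lambda K_\mu^*$, we can rewrite \eqref{chi} as
\[
\chi=(s^N-1)\sum_a\Big(K_a+\frac sqK_a^*\Big)+D^*\sum_a\big(K_a-s^NK_{a+1}\big)K_a^*.
\]
The factor $s^N-1$ starts at first order in $(\epsilon,\zeta)$ and $D^*$ starts at second order. The first-order terms of $K_a$ and $K_a^*$ cancel. To second order, $\chi$ therefore depends only on the sizes of the diagrams. We find $\sum\pm v=2kN\zeta$, so that $Z_{\vec k}=s^{kN}\hat Z_{\vec k}$, and
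\begin{equation}
Q=\frac{2}{N+1}\Big[kNz^2-\Big(kN+\sum_ak_a^2-\sum_ak_ak_{a+1}\Big)\epsilon z\Big].\label{Q}
\end{equation}
All terms thus transform alike. The sum $\hat Z_{\vec k}$ is a meromorphic Jacobi form of weight zero in $(\zeta,\epsilon)$, and is multiplied by $e^{i\pi Q/\tau}$ under $\tau\to-1/\tau$.

In an ${\cal N}=(2,2)$ elliptic genus the coefficient of $z^2$ in $Q$ is $c/3$. With the R-symmetry under which the positions of the strings are neutral, we obtain
\begin{equation}
c=\frac{6kN}{N+1}\ .\label{c}
\end{equation}
The central charge is additive in $k$, but the mixed anomaly in \eqref{Q} is not. For $n=2$, the form $Q$ differs from $k$ times its one-string value by $-2k(k-1)\epsilon z/(N+1)$. Hence the theory of $k\geq2$ strings is not the symmetric orbifold of the theory of one.

\section{The Worldsheet Theory}

We now set $n=2$, and compare \eqref{two} with the semi-classical strings of the $U(N)$ theory with $N$ flavors. As in \cite{tong}, we identify the infra-red worldsheet theories from their twisted superpotentials. These identifications are physical arguments, and they use no input from section 2.

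The theory on $k$ strings is ${\cal N}=(2,2)$ $U(k)$ gauge theory with $N$ fundamental chiral multiplets of twisted masses $m_i$, and an adjoint $X$ whose eigenvalues are the positions of the strings \cite{ht}. Let $\sigma_1,\ldots,\sigma_k$ be the eigenvalues of the vector multiplet scalar. The one-loop contributions of the W-bosons cancel those of the off-diagonal parts of $X$. At the Argyres-Douglas masses, $\prod_i(\sigma-m_i)=\sigma^N+\Lambda^N$, the twisted superpotential obeys $\partial_a\tilde{\cal W}\propto\log(1+\sigma_a^N/\Lambda^N)$. At low energies,
\begin{equation}
\tilde{\cal W}\propto\sum_{a=1}^k\sigma_a^{N+1}.\label{W}
\end{equation}

\subsection{The Superconformal Worldsheet}

For one string, the bulk formula reads
\begin{equation}
\hat Z_1=\frac{\theta_1(\epsilon-z)}{\theta_1(\epsilon)}\ \cdot\
\frac{\theta_1\big(\frac{Nz}{N+1}\big)}{\theta_1\big(\frac{z}{N+1}\big)}\ .\label{one}
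\end{equation}
The first factor is the free chiral multiplet $X$. The second is the elliptic genus of the $A_{N-1}$ minimal model \cite{wittenlg}. The agreement found in \cite{tong} thus extends to the signed count of BPS states at every left-moving level.

For general $k$, each $\sigma_a$ in \eqref{W} contributes $3-6/(N+1)$ to the central charge, and each position contributes $3$. The total agrees with \eqref{c}.

We can also compare the ground states, by setting $p=0$. Macdonald's specialization formula \cite[VI.6.17]{mac} identifies the summand of \eqref{two} with $y^kP_\lambda Q_\lambda$. Here $P_\lambda$ and $Q_\lambda$ are the dual Macdonald functions with parameters $(q,s)$, evaluated on the power sums $(1-s^{Nr})/(1-s^r)$ and $(1-q^ry^{-r})/(1-s^r)$ respectively. The Cauchy identity \cite[VI.4.13]{mac} gives
\begin{equation}
\sum_kv^kZ_k\big|_{p=0}=\exp\sum_{r\geq1}\frac{v^r}{r}\,\frac{1-y^rq^{-r}}{1-q^{-r}}\,\frac{1-s^{Nr}}{1-s^r}\ .
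\end{equation}
Sending $q\to\infty$ removes the translational modes. The coefficient of $v^k$ is then the Hilbert series of the symmetric polynomials in ${\bf C}[\sigma_1,\ldots,\sigma_k]/(\sigma_1^N,\ldots,\sigma_k^N)$, which is the ring that follows from \eqref{W}.

The only flat directions of the worldsheet theory should be the positions, with coordinates $\Tr X^j$ for $j=1,\ldots,k$. This predicts that
\begin{equation}
\hat Z_k\,\prod_{j=1}^k\theta_1(j\epsilon)\quad\mbox{is holomorphic.}\label{hol}
\end{equation}
Individual terms of \eqref{two} have many more poles. We now show that these cancel.

Consider the Hilbert scheme of $k$ points in a plane whose coordinates $x_1,x_2$ have weights $q^{-1},s$. At the fixed point $\lambda$, the cotangent space has character $E(\lambda,\lambda)$ and the tautological bundle $V$ has character $K_\lambda^*$. By localization, each coefficient of $p$ in \eqref{two} is the equivariant Euler characteristic of a virtual bundle tensored with $\Lambda_{-1}(s^NV^*)$. This last factor is the Koszul complex of the section $x_2^N$ of $V$. Its cohomology lives on subschemes supported on the line $x_2=0$, and that locus is proper over ${\rm Sym}^k\,{\bf C}$. The cohomology groups are therefore finitely generated modules over a polynomial ring with generators of weights $q^{-1},\ldots,q^{-k}$. So each coefficient becomes a Laurent polynomial after multiplication by $\prod_{j\leq k}(1-q^{-j})$.

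This proves \eqref{hol} in the region where $p$ is small and $|q|,|s|$ are close to one. Any possible polar divisor has the form $a\epsilon+b\zeta=u+v\tau$ with $a,b,u,v$ integers. A modular transformation sets $v=0$, after which the divisor passes through that region. Hence \eqref{hol} holds everywhere.

\subsection{Strings in a Trap}

A sharper test at higher winding comes from lifting the positions with a superpotential
\[
{\cal W}=\Tr X^{L+1}.
\]
Its only effect on the elliptic genus is to impose $y=q^{L+1}$. The numerator of \eqref{two} then vanishes on the box $(1,L+1)$, as it already does on the box $(N+1,1)$. Only diagrams inside an $N\times L$ rectangle contribute, and $Z_k=0$ for $k>NL$. This includes $L=0$, where the superpotential visibly breaks supersymmetry. For $k\leq NL$, setting $\epsilon=z/(L+1)$ in \eqref{Q} gives
\begin{equation}
c=\frac{6k(NL-k)}{(N+1)(L+1)}\ .\label{ctrap}
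\end{equation}

For the harmonic trap, $L=1$, only the single column survives. Half of its theta functions cancel at $z=2\epsilon$, leaving
\begin{equation}
\hat Z_k=(-1)^k\prod_{i=1}^k\frac{\theta_1\big(z-\frac{iz}{N+1}\big)}{\theta_1\big(\frac{iz}{N+1}\big)}\ .\label{ks}
\end{equation}
On the worldsheet, $X$ is massive and we are left with the sigma-model on the Grassmannian $Gr(k,N)$. Its twisted chiral fields are the elementary symmetric polynomials in the $\sigma_a$ \cite{wittengr}. With the superpotential \eqref{W} they have charges $i/(N+1)$, for $i=1,\ldots,k$. This is the Landau-Ginzburg description \cite{lvw} of the level one Kazama-Suzuki coset $SU(N)/S(U(k)\times U(N-k))$. Its elliptic genus is the product in \eqref{ks}.

Up to the conventional overall sign, the bulk and worldsheet genera therefore agree exactly, for all $k$ and $N$. For example, two strings with $N=4$ give the $D_6$ minimal model, so vortex strings also reach beyond the A-series.

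For general $L$, the worldsheet gauge theory has a Kutasov-Schwimmer duality that sends $k\to NL-k$ \cite{glf}. The bulk formula obeys it term by term. Set $f=q^L+s^{-N}$ and $g=s/q$. When $y=q^{L+1}$ we have $g=q^Ls^{-N}$ and $D^*=gD$, and \eqref{chi} gives
\begin{equation}
D^*(\chi+\chi^*)=f\,(2-S_\lambda-S_\lambda^*)-(1+g)(1-S_\lambda S_\lambda^*).\label{sym}
\end{equation}
Replacing $\lambda$ by its complement in the rectangle sends $S_\lambda\to f-gS_\lambda^*$ and $S_\lambda^*\to(f-S_\lambda)/g$. Direct substitution shows that \eqref{sym} is unchanged.

Now give $q$ and $s$ the degrees $1/(L+1)$ and $1/(N+1)$. Inside the rectangle, every argument in \eqref{two} has positive degree, except for the second one in the denominator, which has negative degree. Inverting it with $\theta(w^{-1})=-\theta(w)/w$, we can write the summand as
\[
\Theta[\chi_+]\prod_{(i,j)\in\lambda}(-q^js^{i-1}),
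\]
where $\chi_+$ is the part of $\chi+\chi^*$ of positive degree. The first factor is the same for $\lambda$ and its complement. Comparing the monomials gives
\begin{equation}
Z_{NL-k}=s^{-2Nk}\,Z_k\,\prod_{i=1}^N\prod_{j=1}^L(-q^js^{i-1})\qquad\mbox{when }y=q^{L+1}.\label{dual}
\end{equation}

In two infinite families these checks determine the whole genus, including that of the untrapped strings. Let $k,N\geq2$. Suppose that $\hat Z'$ has the same modular and elliptic transformation laws as $\hat Z_k$, satisfies \eqref{hol}, and agrees with $\hat Z_k$ when $y=q^{L+1}$ for $L=0,\ldots,k-1$. By modularity, the two agree whenever $z-j\epsilon\in{\bf Z}+\tau{\bf Z}$ with $1\leq j\leq k$. For generic $z$, the function
\[
h(\epsilon)=(\hat Z'-\hat Z_k)\prod_{j=1}^k\frac{\theta_1(j\epsilon)}{\theta_1(z-j\epsilon)}
\]
is therefore entire. By \eqref{Q}, it is periodic under $\epsilon\to\epsilon+1$ and is multiplied by $\exp(-i\pi k(k-1)(N-1)\zeta)$ under $\epsilon\to\epsilon+\tau$. For generic $\zeta$, its Fourier series shows that $h=0$. Hence $\hat Z'=\hat Z_k$.

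The worldsheet supplies the hypotheses of this uniqueness statement. It fixes $Q$: there is no $\epsilon^2$ term because rotations act as a vector-like flavor symmetry, and the other two coefficients follow from the central charges without a trap and with a harmonic trap. When $k=2$, the required values are given by supersymmetry breaking at $L=0$ and by the Kazama-Suzuki model at $L=1$. When $N=2$, every $L\leq k-1$ has $NL-k<k$, so the required values either vanish or follow inductively from \eqref{dual}. For $k,N\geq3$, the general formula \eqref{two} rests on the bulk calculation.

\subsection{Generalization to $N_f=N_c+1$}

Take $N_c=N+1$ and add one massless flavor, so that the strings acquire a size modulus. The bulk dimensions computed in \cite{tong} are then those of the $(A_1,D_{2N+2})$ theory. Its index \cite{ams}, in the form given in \cite[eq.~(3.5)]{cs}, is \eqref{J} with $m=N+1$, $M=2N+1$, $e_j=0$ and
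\[
G(Y)=\frac{\prod_{j=N+2}^{2N+1}\Gamma(s^j)}{\prod_{j=2}^{N+1}\Gamma(s^j)}\ \prod_i\frac{\Gamma(wY_i/y)}{\Gamma(swY_i/y)}\ ,
\]
where $w$ is the additional flavor fugacity. For small $w$ we may apply \eqref{poles}. The steps of section 2.2, now with $(1-s){\cal Y}=1-yS_\lambda$, show that the $k$-string residue multiplied by $\kappa\Gamma(y)$ is
\begin{equation}
\frac{\Gamma(w/y)}{\Gamma(w)}\ \sum_{|\lambda|=k}
\Theta\Big[\,yK_\lambda+\frac yqK^*_\lambda+w(s^{-1}-1)K_\lambda-E(\lambda,\lambda)\Big].\label{semi}
\end{equation}
The diagrams have at most $N+1$ rows. The prefactor is the massless hypermultiplet that parameterizes the Higgs branch. For one string, the sum is
\[
\frac{\theta(y/q)}{\theta(1/q)}\ \frac{\theta(y)\,\theta(w/s)}{\theta(s)\,\theta(w)}\ .
\]

It was suggested in \cite{tong} that the size modulus freezes at the superconformal point, leaving the $A_{N-1}$ minimal model. This does not happen at the origin of the Higgs branch. As $s\to1$, the one-string residue tends to $N+1$, whereas a hypermultiplet times \eqref{one} would give $N$.

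The minimal model is recovered once the meson has an expectation value. This corresponds to the pole of the prefactor at $w=y$, where the sum in \eqref{semi} reduces to \eqref{two} for every $k$. That agrees with the lifting of the size modulus on the Higgs branch, which was also derived in \cite{tong}.

\subsection{A Comment on Mirror Symmetry}

The central charge \eqref{ctrap} is symmetric in $N$ and $L$, although $N$ counts flavors and $L$ sets the degree of a superpotential. The full elliptic genus has the same symmetry. In \eqref{two}, exchange $q\leftrightarrow s$ at fixed $y$ and transpose $\lambda$. The two numerator factors are swapped. The two denominator factors are swapped and their arguments inverted, which leaves the product of their $\theta_1$ functions unchanged. On the locus $z=(N+1)\zeta=(L+1)\epsilon$ we therefore have
\begin{equation}
\hat Z_k^{(N,L)}(\tau,z)=\hat Z_k^{(L,N)}(\tau,z).
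\end{equation}

We conjecture that the two superconformal theories are mirror to each other, with the twisted superpotential $\Tr\sigma^{N+1}$ of one becoming the superpotential $\Tr X^{N+1}$ of the other. For $k=1$, this is the exchange of two minimal model factors. For $L=1$, it relates the twisted chiral and chiral descriptions of the same Kazama-Suzuki model. In general we have proved only the equality of elliptic genera.

\end{document}
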